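\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
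\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\Gtot}{\Gamma_{\mathrm{tot}}}
\newcommand{\ind}{\mathbf1}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Def}{\operatorname{Def}}

\title{Energy transfer for 2D Navier--Stokes near a vortex collision,\\
down to the viscous scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For the two-dimensional Navier--Stokes flow issued from a self-similar
three-vortex collapse, we prove that the net nonlinear energy transfer up to
the collapse time converges to minus the Hamiltonian at every cutoff
$1\ll N\ll\nu^{-1/2}$, with error $O(N^{-3/2}+\nu^2N^4)$. We also determine the
transfer for collisions of any number of vortices whose distances stay above a
multiple of the square root of the remaining time, on a range of cutoffs fixed
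by the linearized vortex dynamics. For some four-vortex collapses, the transfer
is directed toward high frequencies over the whole range. The main step is a
Lamb--Oseen approximation which, for three vortices, holds until a time of
order $\nu$ before the collapse.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Colliding point vortices pass through all small scales in finite time, and
kinetic energy is exchanged between those scales on the way. In
two-dimensional turbulence, energy is expected to move toward large
scales~\cite{Kr67}. Using the spectrum computed in~\cite{No75}, Novikov and
Sedov~\cite{NS79} proposed vortex collapse as an elementary mechanism for this
motion. In a fluid of viscosity $\nu$, the vortex cores have size $\sqrt\nu$ at
times of order one, so the wavenumbers available to the mechanism are
$1\ll N\ll\nu^{-1/2}$. Our aim is to compute the transfer on all of this
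inertial range.

Gallay~\cite{Ga11} showed that the Navier--Stokes flow issued from point
vortices stays close to a sum of Lamb--Oseen vortices on any fixed time
interval without collisions. For three vortices collapsing at time $1$,
Nguyen~\cite{Ng26a} extended the approximation to $t\le1-\nu^\gamma$ for each
fixed $\gamma<1$. Dolce and Tirotta~\cite{DT26} independently treated small
$\gamma$, and pointed out that $\gamma=1$ is the natural limit of such a
description. From his approximation, Nguyen~\cite{Ng26b} deduced the inverse
transfer predicted by Novikov and Sedov. His theorem, recalled in
\eqref{eq:Nguyen} below, is the one we improve.

We work with the vorticity equation on $\R^2$,
\begin{equation}\label{eq:NS}
\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu,
\qquad u^\nu=K*\omega^\nu,
\qquad \omega^\nu(0)=\sum_{i=1}^n\Gamma_i\delta_{z_i^0},
\end{equation}
where $K(x)=x^\perp/(2\pi|x|^2)$. The circulations $\Gamma_i\ne0$ and the
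distinct points $z_i^0$ do not depend on $\nu$. This problem is globally well
posed~\cite{GG05}. The point-vortex system and its Hamiltonian are
\begin{equation}\label{eq:PV}
\dot z_i=V_i(z):=\sum_{j\ne i}\Gamma_jK(z_i-z_j),
\qquad
\sH(z)=-\frac1{2\pi}\sum_{i<j}\Gamma_i\Gamma_j\log|z_i-z_j|.
\end{equation}
Let $z(t)$ be the solution with $z(0)=z^0$, and put $r_{ij}=|z_i-z_j|$ and
$\cH=\sH(z^0)$. Throughout, the first collision occurs at time $1$ and is of
\emph{type I}, meaning that for some $c_0>0$,
\begin{equation}\label{eq:typeI}
r_{ij}(t)\ge10c_0\sqrt{1-t},\qquad 0\le t<1,\quad i\ne j.
\end{equation}
Some vortices may take no part in the collision, as in the triple collisions
constructed in~\cite{GP22}. With $\R^2$ identified with $\CC$, the basic
example is a \emph{self-similar collapse},
\begin{equation}\label{eq:ss}
z(t)=(1-t)^{1/2-\ii\beta}z^0,\qquad\beta\in\R.
\end{equation}
The flux from $|\xi|>N$ to $|\xi|\le N$ and the net transfer during $[a,b]$ are
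\begin{equation}\label{eq:flux}
\Pi_N^\nu(t)=\frac1{(2\pi)^2}\Real\int_{|\xi|>N}
\ol{\wh{u^\nu}}\cdot\wh{(u^\nu\cdot\nabla)u^\nu}\dd\xi,
\qquad
\cT_N^\nu(a,b)=\int_a^b\Pi_N^\nu(t)\dd t.
\end{equation}
Positive values correspond to inverse transfer. For a self-similar collapse
with $n=3$, it is proved in~\cite{Ng26b} that $\cH<0$ and that, for fixed
$0<\gamma_-<\alpha_-<\alpha_+<\gamma_+<1$ and
$\nu^{-\alpha_-/2}\le N\le\nu^{-\alpha_+/2}$,
\begin{equation}\label{eq:Nguyen}
\begin{aligned}
\bigl|\cT_N^\nu(1-\nu^{\gamma_-},1-\nu^{\gamma_+})+\cH\bigr|
&\lesssim\nu^{1-\gamma_+}(1+|\log\nu|)+\nu^{\gamma_-}\\
&\quad+\nu^{2(\gamma_+-\alpha_+)}+\nu^{3(\alpha_--\gamma_-)/4}.
\end{aligned}
\end{equation}

\paragraph{Notation.}
We write $\Gtot=\sum_i\Gamma_i$, $\wh f(\xi)=\int e^{-\ii x\cdot\xi}f\dd x$, and
\[
G(y)=\frac{e^{-|y|^2/4}}{4\pi},\qquad
G_t^\nu(x)=\frac1{\nu t}G\Bigl(\frac x{\sqrt{\nu t}}\Bigr),\qquad
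Q^\nu(t)=\sum_i\Gamma_iG_t^\nu(\cdot-z_i(t)).
\]
The Bessel function of order zero is $J_0$; thus $J_0(k|x|)$ is the mean of
$e^{\ii x\cdot\xi}$ over $|\xi|=k$. Given a cutoff $N$, we put
$q_t=N\sqrt{1-t}$. Constants, including those in $\lesssim$ and $O(\cdot)$, may
depend on the vortex configuration and on the exponent $\Lambda$ introduced
below, but never on $\nu$, on time, or on frequency. In proofs we often drop
the superscript from $\omega^\nu$, $u^\nu$ and $Q^\nu$.

\section{Main results}\label{sec:results}

The range of cutoffs that we reach depends on the linearization of
\eqref{eq:PV}. Let $\VV=\CC^n$. If a rotation $\mathfrak R$ about the origin and
a permutation $\pi$ satisfy $\Gamma_{\pi(i)}=\Gamma_i$ and
$z^0_{\pi(i)}=\mathfrak Rz_i^0$ for all $i$, we may instead take
$\VV=\{Y:Y_{\pi(i)}=\mathfrak RY_i\text{ for all }i\}$. Fix $\Lambda>0$,
$\Lambda\ne2$, such that all solutions of $\dot Y=DV(z(t))Y$ in $\VV$ obey
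\begin{equation}\label{eq:Lambda}
\frac{|Y(t)|}{\sqrt{1-t}}\lesssim
\Bigl(\frac{1-t'}{1-t}\Bigr)^{\Lambda}\frac{|Y(t')|}{\sqrt{1-t'}}
\quad(0\le t'\le t<1),
\qquad\text{and set}\quad\gamma=\min\Bigl\{1,\frac2\Lambda\Bigr\}.
\end{equation}
Such a $\Lambda$ always exists, because $|DV(z(t))|\lesssim(1-t)^{-1}$. We call
the collision \emph{subcritical} if one can take $\Lambda<2$, and we then do so;
in this case $\gamma=1$.

For a self-similar collapse, define
\begin{equation}\label{eq:Psi}
\Psi(q)=\frac1{2\pi}\sum_{i<j}\Gamma_i\Gamma_j
\int_{qr_{ij}(0)}^\infty\frac{J_0(s)}s\dd s,
\qquad \varpi(q)=\min\{q^4,q^{-3/2}\}.
\end{equation}
These functions extend continuously to $q=0$, with $\Psi(0)=\cH$ and
$\varpi(0)=0$.

\begin{theorem}\label{thm:main}
Consider any self-similar collapse of three vortices or, more generally, any
subcritical self-similar collapse. There are $C,\nu_0>0$ such that, for all
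$0<\nu\le\nu_0$, $0<N\le\nu^{-1/2}$ and $0\le a<b\le1$,
\begin{equation}\label{eq:main}
\bigl|\cT_N^\nu(a,b)+\cH\bigr|\le C\bigl(q_a^{-3/2}+q_b^4+\nu^2N^4\bigr).
\end{equation}
More precisely,
\begin{equation}\label{eq:profile}
\bigl|\cT_N^\nu(a,b)-\Psi(q_a)+\Psi(q_b)\bigr|
\le C\nu N^2\bigl(\nu N^2+\varpi(q_a)+\varpi(q_b)\bigr).
\end{equation}
For $a>0$, both bounds also hold with $\cT_N^\nu(a,b)$ replaced by the decrease
of the kinetic energy in $|\xi|>N$ between times $a$ and $b$, if $C\log(b/a)$
is added on the right.
\end{theorem}

For the times and cutoffs in \eqref{eq:Nguyen}, the bound \eqref{eq:main} is
$C(\nu^{2(\gamma_+-\alpha_+)}+\nu^{3(\alpha_--\gamma_-)/4})$. The first two
error terms of \eqref{eq:Nguyen} therefore disappear, and the constants no
longer depend on the exponents. The powers of $q_a$ and $q_b$ in
\eqref{eq:main} are optimal (Remark~\ref{rem:sharp}). The interval may now end
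at the collapse time itself, and
\[
|\cT_N^\nu(0,1)+\cH|\le C(N^{-3/2}+\nu^2N^4).
\]
Hence any prescribed accuracy is attained at all but a bounded number of the
dyadic cutoffs between $1$ and $\nu^{-1/2}$.

The next theorem assumes neither self-similarity nor subcriticality.

\begin{theorem}\label{thm:general}
For every type I collision, the limits $z_i(1)$ and
\[
\cH_*=-\frac1{2\pi}\lim_{t\to1}
\sum_{\substack{i<j\\z_i(1)=z_j(1)}}\Gamma_i\Gamma_j\log r_{ij}(t)
\]
exist. There are $C,\nu_0>0$ such that, for $0<\nu\le\nu_0$,
$0<N\le\nu^{-\gamma/2}$, $0\le a<1$ and $b>a$,
\begin{equation}\label{eq:general}
\bigl|\cT_N^\nu(a,b)+\cH_*\bigr|
\le C\bigl(q_a^{-3/2}+N^2|1-b|+(\nu^\gamma N^2)^{2/3}\bigr).
\end{equation}
If at most three vortices meet at each point, the collision is subcritical and
$\gamma=1$.
\end{theorem}

Times $b>1$ are allowed in \eqref{eq:general}. For subcritical collisions, the
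range of cutoffs cannot be enlarged at either end when $\cH_*\ne0$.

\begin{corollary}\label{cor:range}
Let the collision be subcritical, and let $a_\nu<1$ tend to $1$ as $\nu\to0$.
Then
\[
\lim_{\nu\to0}\cT^\nu_{N_\nu}(a_\nu,1)=
\begin{cases}
-\cH_*&\text{if }(1-a_\nu)N_\nu^2\to\infty\text{ and }\nu N_\nu^2\to0,\\
0&\text{if }(1-a_\nu)N_\nu^2\to0\text{ or }\nu N_\nu^2\to\infty.
\end{cases}
\]
\end{corollary}

With more than three vortices, the transfer need not be inverse.

\begin{corollary}\label{cor:direct}
For the circulations $(1,1,\sqrt3-2,\sqrt3-2)$, there are subcritical
self-similar collapses with $\cH<0$, with $\cH=0$, and with $\cH>0$. In the last
case, $\cT_N^\nu(0,1)\to-\cH<0$ whenever $N\to\infty$ and $\nu N^2\to0$, so the
net transfer is toward high frequencies.
\end{corollary}

All these results rest on the following approximation theorem.

\begin{theorem}\label{thm:approx}
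For every type I collision, there are $C,M,\nu_0>0$ with the following
property. For $0<\nu\le\nu_0$ and $0<t\le1-M\nu^\gamma$, there are points
$X_i(t)$ such that
\begin{equation}\label{eq:L1}
\Bigl\|\omega^\nu(t)-\sum_i\Gamma_iG_t^\nu(\cdot-X_i(t))\Bigr\|_1
\le\frac{C\nu t}{1-t},
\qquad
\frac{|X(t)-z(t)|}{\sqrt{1-t}}\le C\Bigl(\frac{\nu^\gamma t}{1-t}\Bigr)^2.
\end{equation}
Moreover, every $\varphi\in C_b^2(\R^2)$ satisfies
\begin{equation}\label{eq:weak}
\Bigl|\int\varphi\,(\omega^\nu(t)-Q^\nu(t))\dd x\Bigr|
\le C\Bigl(\frac{\nu^\gamma}{1-t}\Bigr)^2
\bigl(\|\varphi\|_\infty+(1-t)\|\nabla^2\varphi\|_\infty\bigr).
\end{equation}
In the subcritical case, $\|\omega^\nu(t)-Q^\nu(t)\|_1\le C\nu t/(1-t)$ for
$0<t\le1-M\nu$.
\end{theorem}

For three vortices, the last assertion contains the $L^1$ estimate
of~\cite{Ng26a} and reaches its endpoint: it holds until the distance between
the vortices is a fixed multiple of the core size. We do not describe the cores
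after that time, and we do not identify the limit of the transfer when $N$ is
comparable to $\nu^{-1/2}$. Nor do we claim that $\gamma$ is optimal when
$\Lambda>2$.

\section{Ideas of the proof}\label{sec:ideas}

Let $\delta\approx\nu t/(1-t)$ be the squared ratio of the core size to the
separation. The proofs in~\cite{Ga11,Ng26a,DT26} construct a refined approximate
solution and estimate a remainder. We use~\cite{Ga11} only on $(0,1/2]$, and
continue with an energy argument that needs no corrections to the Gaussian.

Write $\omega=\sum_i\Gamma_i\rho_i$, where $\rho_i$ is the probability density
issued from $z_i^0$. Symmetrization shows that $\rho_i$ is less concentrated
than the heat kernel; this comparison was applied to a single vortex by
Gallagher, Gallay and Lions~\cite{GGL05}. It has two consequences here. First,
the deficit of the self-energy of $\rho_i$ relative to the Gaussian controls the
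squared distance to the Gaussian. We derive this from the coercivity of Arnold's
quadratic form, due to Gallay and \v Sver\'ak~\cite{GS24}. Second, $\rho_i$ has
no more enstrophy than the Gaussian, so it dissipates no more energy. Up to the
overlap of different vortices, viscosity can only reduce the total deficit.

The energy balance then bounds the deficit by the change of the interaction
energy. The corresponding strategy for the Euler equations, where the
rearrangement class is conserved, is due to Meyer~\cite{Me25}; see
also~\cite{CW26}. If the squared distance to the Gaussians is at most
$A\delta^2$, the cores change the interaction energy by $O(\sqrt A\,\delta^2)$.
The vorticity outside the cores could contribute $O(A\delta^2)$, but a
logarithmic cutoff improves this by a factor $|\log\delta|^{-1}$. The estimate
thus closes while $\delta$ is below a fixed constant.

The centers obey \eqref{eq:PV} with relative error $O(\delta^2)$, which grows
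like $(1-t)^{-2}$. This explains the threshold $\Lambda=2$. For three vortices,
the linearized growth rates are at most $1$.

Finally, we compute the transfer from the frequencies below the cutoff, where
weak information on $\omega$ suffices. For a self-similar collapse, the moments
of $\omega$ and $Q$ against $1$, $x$ and $|x|^2$ agree exactly. Together with
\eqref{eq:weak} and a fourth-moment bound that persists up to $t=1$, this shows
that their vorticity spectra differ by $O(\nu^2k^4)$ at wavenumber $k$.

\section{Point-vortex spectrum and transfer}\label{sec:spectrum}

The angular mean of $|\sum_i\Gamma_ie^{-\ii\xi\cdot z_i(t)}|^2$ over $|\xi|=k$
is~\cite{No75}
\[
F^0(t,k)=\Gtot^2+2\sum_{i<j}\Gamma_i\Gamma_j\bigl(J_0(kr_{ij}(t))-1\bigr).
\]
After removal of a divergent part that is constant in time, the kinetic energy
below $N$ is
\begin{equation}\label{eq:EN}
\cE_N(t)=\frac1{4\pi}\int_0^N\bigl(F^0(t,k)-\Gtot^2\bigr)\frac{\dd k}k
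=-\frac1{2\pi}\sum_{i<j}\Gamma_i\Gamma_jW(Nr_{ij}(t)),
\end{equation}
where $W(r)=\int_0^r(1-J_0(s))s^{-1}\dd s$. For a constant $\kappa_0$ and all
$r>0$,
\begin{equation}\label{eq:W}
W(r)=\log r+\kappa_0+\int_r^\infty\frac{J_0(s)}s\dd s,
\qquad
\Bigl|\int_r^\infty\frac{J_0(s)}s\dd s\Bigr|\lesssim r^{-3/2}.
\end{equation}
The identity follows by differentiation. The bound follows from $|J_0|\le1$,
the expansion $J_0(s)=\sqrt{2/(\pi s)}\cos(s-\pi/4)+O(s^{-3/2})$, and one
integration by parts.

\begin{lemma}\label{lem:PVtransfer}
For a type I collision, the limits $z_i(1)$ and $\cH_*$ exist, and
\begin{equation}\label{eq:PVtransfer}
|\cE_N(1)-\cE_N(a)+\cH_*|\lesssim q_a^{-3/2},\qquad N>0,\quad0\le a<1.
\end{equation}
For a self-similar collapse, $\sum_{i<j}\Gamma_i\Gamma_j=0$, $\cH_*=\cH$, and
$F^0(t,k)=\Gtot^2+P(k\sqrt{1-t})$ with $P(v)=-4\pi v\Psi'(v)$. In this case
\begin{equation}\label{eq:Psibounds}
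\cE_N(t)=\cH-\Psi(q_t),\qquad
|P(q)|+|\Psi(q)-\cH|\lesssim q^4,\qquad|\Psi(q)|\lesssim q^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:typeI}, $|\dot z_i|\lesssim(1-t)^{-1/2}$. Thus $z_i(1)$ exists and
$|z_i(t)-z_i(1)|\lesssim\sqrt{1-t}$. For a colliding pair,
$\log r_{ij}(t)=\frac12\log(1-t)+O(1)$, and for any other pair $\log r_{ij}(t)$
converges. Since $\sH$ is conserved, $\cH_*$ exists and the products
$\Gamma_i\Gamma_j$ sum to zero over the colliding pairs. Put
$c_N=(2\pi)^{-1}(\log N+\kappa_0)\sum_{i<j}\Gamma_i\Gamma_j$. From \eqref{eq:W}
and $W(0)=0$ we obtain
\[
\cE_N(a)=\cH-c_N+O(q_a^{-3/2}),\qquad
\cE_N(1)=\cH-\cH_*-c_N+O(N^{-3/2}),
\]
which gives \eqref{eq:PVtransfer}.

In a self-similar collapse every pair collides, so $c_N=0$ and $\cH_*=\cH$. The
formulas for $F^0$ and $\cE_N$ and the decay of $\Psi$ follow from
\eqref{eq:Psi} and \eqref{eq:W}. The conserved quantity
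$\sum_{i<j}\Gamma_i\Gamma_jr_{ij}^2$ tends to zero, so it vanishes. The
quadratic terms in the Taylor expansions of $J_0$ therefore cancel in $P$, as
observed in~\cite{Ng26b}. This gives $|P(q)|\lesssim q^4$, and integration gives
the bound on $\Psi-\cH$.
\end{proof}

\begin{remark}\label{rem:sharp}
For a three-vortex collapse, the distances are distinct, and after relabeling
$(\Gamma_1\Gamma_2,\Gamma_1\Gamma_3,\Gamma_2\Gamma_3)$ is a positive multiple of
$(1,-\theta,\theta-1)$ with $0<\theta<1$; see~\cite[Section~5]{Ng26b}. By strict
convexity, $\sum_{i<j}\Gamma_i\Gamma_jr_{ij}(0)^4\ne0$, so $q^{-4}(\Psi(q)-\cH)$
has a nonzero limit at $q=0$. As $q\to\infty$, $q^{3/2}\Psi(q)$ differs by
$o(1)$ from a sum of three nonzero sinusoids with distinct frequencies. Letting
$\nu\to0$ in \eqref{eq:profile} shows that the exponents $4$ and $3/2$ in
\eqref{eq:main} cannot be increased.
\end{remark}

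\section{Linearized dynamics and the Hamiltonian}\label{sec:linear}

We begin with the parallelogram collapses of Novikov and Sedov~\cite{NS79}.
Their Hamiltonian is also computed in~\cite{Go21}; we include the calculation
because its sign matters here.

\begin{lemma}\label{lem:parallelogram}
Let $\mu=2-\sqrt3$, $\Gamma=(1,1,-\mu,-\mu)$ and $0<\theta<\pi$. There is a
self-similar collapse with $z^0=(p_1,-p_1,p_2,-p_2)$ and
$p_1^2/p_2^2=\mu e^{-\ii\theta}$. Its Hamiltonian satisfies
\begin{equation}\label{eq:H4}
-2\pi\cH=\tfrac12\log\mu+4\mu\log2-2\mu\log|1-\mu e^{-\ii\theta}|,
\end{equation}
and changes sign exactly once on $(0,\pi)$.
\end{lemma}

\begin{proof}
Put $\zeta=\mu e^{-\ii\theta}$. Since
$2\pi\ii\,\ol{V_k}=\sum_{j\ne k}\Gamma_j/(z_k-z_j)$ and $|p_1|^2=\mu|p_2|^2$,
\[
2\pi\ii\,\frac{\ol{V_1}}{\ol{p_1}}
=\frac1{|p_2|^2}\Bigl(\frac1{2\mu}-2+\frac2{1-\zeta}\Bigr),
\qquad
2\pi\ii\,\frac{\ol{V_3}}{\ol{p_2}}
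=\frac1{|p_2|^2}\Bigl(-\frac\mu2+\frac2{1-\zeta}\Bigr).
\]
The right-hand sides agree because $1+\mu^2=4\mu$. Hence
$V(z^0)=-\varkappa z^0$ with
$\Real\varkappa=\mu\sin\theta/(\pi|p_2|^2|1-\zeta|^2)$. Choosing $|p_2|$ so that
$\Real\varkappa=1/2$ gives \eqref{eq:ss}. Next,
\[
-2\pi\cH=\log|2p_1|+\mu^2\log|2p_2|-2\mu\log|p_1^2-p_2^2|,
\]
and $1+\mu^2=4\mu$ reduces this to \eqref{eq:H4}. The right-hand side of
\eqref{eq:H4} decreases strictly from $0.251\ldots$ at $\theta=0$ to
$-0.042\ldots$ at $\theta=\pi$.
\end{proof}

\begin{proposition}\label{prop:subcritical}
The collapses of Lemma~\ref{lem:parallelogram} are subcritical. So is every
type I collision in which at most three vortices meet at each point.
\end{proposition}

\begin{proof}
Consider first a self-similar collapse. Set $\varkappa=1/2-\ii\beta$,
$s=-\log(1-t)$ and $z=(1-t)^\varkappa Z(s)$. As $V(cz)=V(z)/\ol c$ for complex
$c\ne0$, the system \eqref{eq:PV} becomes $Z'=V(Z)+\varkappa Z$, with
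equilibrium $z^0$. Thus \eqref{eq:Lambda} holds when $\Lambda$ exceeds the real
parts of the eigenvalues of the real-linear map $\cL=DV(z^0)+\varkappa$ on
$\VV$.

Take $\VV=\CC^3$ for three vortices and $\VV=\{(Y_1,-Y_1,Y_2,-Y_2)\}$ for the
parallelogram. Let $\VV_0$ be the complex span of $z^0$ and of the translations
contained in $\VV$. In both cases $\VV/\VV_0$ has complex dimension one. On
translations, $\cL$ is multiplication by $\varkappa$. On $\CC z^0$, we have
$\cL(cz^0)=2(\Real c)\varkappa z^0$, with eigenvalues $0$ and $1$. Since
$DV(z^0)$ is antilinear, the real trace of $\cL$ on $\VV/\VV_0$ is
$2\Real\varkappa=1$.

The function $\sH$ is invariant under translations, rotations and, by
Lemma~\ref{lem:PVtransfer}, dilations. It is therefore a first integral of the
equation for $Z$. Its differential at $z^0$ vanishes on $\VV_0$ and on the range
of $\cL$. It does not vanish on $\VV$, because $\nabla\sH(z^0)\in\VV$ and
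$V(z^0)\ne0$. Hence $\cL$ has the eigenvalue $0$ on $\VV/\VV_0$, and the other
eigenvalue is $1$. All eigenvalues thus have real part at most $1$, and both
types of collapse are subcritical.

Now consider a type I collision, and group the vortices into clusters according
to $z_i(1)$. Assume that no cluster has more than three members. For small
$\tau>0$, put
\[
z_i^\tau(t)=\tau^{-1/2}\bigl(z_i(1-\tau+\tau t)-z_i(1)\bigr),\qquad0\le t<1.
\]
Then $|z_i^\tau(t)|\lesssim\sqrt{1-t}$. Within each cluster, $z^\tau$ satisfies
\eqref{eq:typeI} and solves the vortex system of that cluster alone, up to an
error $O(\sqrt\tau)$. The rescaled linearized equation decouples over the
clusters, up to coefficients of size $O(\tau)$.

Every sequence $\tau\to0$ therefore has a subsequence along which each cluster
converges, locally uniformly on $[0,1)$, to an isolated vortex motion that
shrinks to the origin at time $1$. Two isolated vortices keep their distance,
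and every collapse of three is self-similar~\cite{HL07}. So each limit is a
single vortex or has the form \eqref{eq:ss}. The associated matrices $\cL$ form
a bounded set and have spectrum in $\{\Real\le1\}$, whence
$|e^{s\cL}|\lesssim e^{5s/4}$ uniformly.

The limiting linearized flows on $[0,1-\theta]$ thus have norm at most
$C\theta^{-3/4}$. Fix $\theta\in(0,1)$ with $C\theta^{-3/4}<\theta^{-1}$. For
all small $\tau$, the linearized flow of \eqref{eq:PV} from $1-\tau$ to
$1-\theta\tau$ then has norm at most $\theta^{-1}$. Iteration gives
\eqref{eq:Lambda} with $\Lambda=3/2$.
\end{proof}

\section{Energy identities and coercivity}\label{sec:energy}

\subsection{The individual vortices}

The following facts are taken from~\cite[Section~2]{Ga11}, applied on the
interval $[0,1/2]$.

\begin{proposition}[\cite{Ga11}]\label{prop:Gallay}
We have $\omega^\nu=\sum_i\Gamma_i\rho_i$, where the $\rho_i(t)$ are probability
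densities solving
\[
\partial_t\rho_i+u^\nu\cdot\nabla\rho_i=\nu\Delta\rho_i,\qquad
\rho_i(0)=\delta_{z_i^0},
\]
and $\rho_i(t,x)\le C_\nu t^{-1}e^{-|x-z_i^0|^2/(5\nu t)}$ for all $t>0$. There
is $\alpha\in(0,1/4)$ such that, for small $\nu$,
\begin{equation}\label{eq:Gallay}
\int e^{\alpha|y|}\bigl|\nu t\,\rho_i(t,z_i(t)+\sqrt{\nu t}\,y)-G(y)\bigr|^2
\dd y\lesssim(\nu t)^2,\qquad0<t\le\tfrac12.
\end{equation}
\end{proposition}

In~\cite{Ga11} the profiles are centered at regularized positions, which are
shown there to lie within $O(e^{-c/(\nu t)})$ of $z_i(t)$. This shift does not
affect \eqref{eq:Gallay}. We use the pointwise Gaussian bound, together with
smoothness for $t>0$, only to justify integrations by parts and continuity in
time.

For probability densities, write $f\prec g$ if $\int(f-s)_+\le\int(g-s)_+$ for
all $s\ge0$.

\begin{lemma}\label{lem:comparison}
For all $t>0$, we have $\rho_i(t)\prec G_t^\nu$. In particular,
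\begin{equation}\label{eq:Lp}
\|\rho_i(t)\|_\infty\le\frac1{4\pi\nu t},\qquad
\|\rho_i(t)\|_2^2\le\|G_t^\nu\|_2^2=\frac1{8\pi\nu t}.
\end{equation}
\end{lemma}

\begin{proof}
We use the comparison theorem of~\cite{ALT90}, in the form applied
in~\cite{GGL05}. It states that a probability density evolving by diffusion and
by a smooth, bounded, divergence-free drift is dominated, in the order $\prec$,
by the heat flow of the symmetric decreasing rearrangement of its initial value.
Thus $\rho_i(t)\prec G^\nu_{t-t_0}*\rho_i(t_0)^*$ for $0<t_0<t$. Jensen's
inequality gives $G^\nu_{t-t_0}*\rho_i(t_0)^*\prec G^\nu_{t-t_0}$, and we let
$t_0\to0$. For \eqref{eq:Lp}, take $s=\|G^\nu_t\|_\infty$, and use
$f^2=2\int_0^\infty(f-s)_+\dd s$.
\end{proof}

\subsection{Energy and flux}

We will use the symmetrization of Delort and Schochet~\cite{De91,Sc95},
\begin{equation}\label{eq:sym}
\int(u\cdot\nabla\varphi)\,\omega\dd x
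=\frac12\iint\bigl(\nabla\varphi(x)-\nabla\varphi(x')\bigr)\cdot K(x-x')\,
\omega(x)\omega(x')\dd x\dd x'.
\end{equation}
The kernel on the right is bounded by $\|\nabla^2\varphi\|_\infty$. Let
\[
\cG(x)=-\frac{\log|x|}{2\pi},\qquad
E(f)=\frac12\iint\cG(x-x')f(x)f(x')\dd x\dd x'.
\]
Testing \eqref{eq:NS} with $\cG*\omega$, whose gradient is orthogonal to $u$,
gives
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}E(\omega)=-\nu\|\omega\|_2^2.
\end{equation}
Denote by $F^\nu(t,k)$ the mean of $|\wh{\omega^\nu}(t,\xi)|^2$ over $|\xi|=k$,
and let $E_{>N}(t)=\frac1{2(2\pi)^2}\int_{|\xi|>N}|\wh{u^\nu}(t)|^2\dd\xi$.

\begin{lemma}\label{lem:flux}
For all $\nu,N,t>0$, we have $|\Pi_N^\nu(t)|\lesssim N^2$. For $0\le a<b$,
\begin{equation}\label{eq:low}
\cT_N^\nu(a,b)=\frac1{4\pi}\int_0^N
\Bigl(F^\nu(b,k)-F^\nu(a,k)+2\nu k^2\int_a^bF^\nu(t,k)\dd t\Bigr)\frac{\dd k}k.
\end{equation}
If $a>0$, then also
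\begin{equation}\label{eq:high}
\cT_N^\nu(a,b)=E_{>N}(a)-E_{>N}(b)+O\Bigl(\log\frac ba\Bigr),
\qquad E_{>N}(t)\lesssim\frac1{\nu tN^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\ne0$, we have $|\wh u|=|\wh\omega|/|\xi|$ and $\xi\cdot\wh u=0$. The
velocity equation and the identity
$(u\cdot\nabla)u=\nabla|u|^2/2+\omega u^\perp$ give
\begin{equation}\label{eq:mode}
\tfrac12(\partial_t+2\nu|\xi|^2)|\wh u|^2
=-\Real\bigl(\ol{\wh u}\cdot\wh{(u\cdot\nabla)u}\bigr)
=-\Real\bigl(\ol{\wh u}\cdot\wh{\omega u^\perp}\bigr).
\end{equation}
Integration over $|\xi|>N$ and \eqref{eq:Lp} prove \eqref{eq:high}, as
in~\cite{Ng26b}. Since $\wh u\in L^1+L^2$ and $\omega u^\perp\in L^1\cap L^2$,
Parseval's identity applies to the last term of \eqref{eq:mode}. Its integral
over $\R^2$ vanishes, because $u\cdot u^\perp=0$. Therefore
\[
\Pi_N^\nu(t)=\frac1{4\pi}\int_0^N(\partial_t+2\nu k^2)F^\nu(t,k)\frac{\dd k}k.
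\]
Taking $\varphi=e^{-\ii x\cdot\xi}$ in \eqref{eq:sym}, we find
\begin{equation}\label{eq:Lip}
|\wh\omega|\lesssim1,\qquad|(\partial_t+\nu|\xi|^2)\wh\omega|\lesssim|\xi|^2.
\end{equation}
This bounds the flux and justifies the time integration leading to
\eqref{eq:low}.
\end{proof}

\subsection{The energy deficit}

Put $\psi=\cG*G$ and $\cA(y)=4(e^{|y|^2/4}-1)/|y|^2$. Then
$\nabla\psi=\cA\nabla G$, and $\psi(y)=\cG(y)+o(1)$ at infinity.

\begin{lemma}[\cite{GS24}]\label{lem:GS}
There are $\kappa\in(0,1)$ and $C>0$ such that every $g\in L^2(\cA\dd y)$
satisfies
\[
E(g)\le\frac{1-\kappa}2\int\cA g^2\dd y
+C\Bigl|\int g\dd y\Bigr|^2+C\Bigl|\int yg\dd y\Bigr|^2.
\]
\end{lemma}

\begin{proof}
Let $\|g\|^2=\int\cA g^2$ and $J(g)=\frac12\|g\|^2-E(g)$, a bounded quadratic
form. It is proved in~\cite[Section~2]{GS24} that $J(g)\gtrsim\|g\|^2$ when
$\int g=0$ and $\int g\,y/|y|=0$. If only $\int g=0$, write
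$g=g_1+c\cdot\nabla G$ with $g_1$ satisfying both conditions. The derivatives of
$G$ lie in the kernel of $J$, so $J(g)=J(g_1)$. Also $c=\int yg_1-\int yg$.
Hence $\|g\|^2\lesssim J(g)+|\int yg|^2$. In general, apply this to
$g-(\int g)G$ and use Young's inequality.
\end{proof}

The profiles we study are not known to be small in $L^2(\cA\dd y)$. We measure
them instead by
\[
\cD(w)=\int\min\bigl\{e^{\alpha|y|}f^2,\ \lambda|f|\bigr\}\dd y,
\qquad f=w-G,\qquad\lambda(y)=\log(2+|y|),
\]
with $\alpha$ from \eqref{eq:Gallay}. Splitting the plane according to which
term is smaller gives, for every function $\phi$,
\begin{equation}\label{eq:dual}
\int|\phi f|\dd y\le\cD(w)^{1/2}\|e^{-\alpha|y|/2}\phi\|_2
+\cD(w)\|\phi/\lambda\|_\infty.
\end{equation}
If $w\prec G$, then $|f|\le1/(4\pi)\le\lambda$, and so $\|f\|_2^2\le\cD(w)$.

Let $\|f\|_*=\|f\|_{4/3}+\|\lambda f\|_1$. The bilinear form associated with
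$E$ is bounded for this norm, by Young's inequality and
$|\log|y-y'||\le\log_+|y-y'|^{-1}+\lambda(y)+\lambda(y')$. By \eqref{eq:dual}
and interpolation,
\begin{equation}\label{eq:star}
\|w-G\|_*\lesssim\cD(w)^{1/2}\qquad\text{if }w\prec G\text{ and }\cD(w)\le1.
\end{equation}

\begin{proposition}\label{prop:coercive}
There is $\sigma\in(0,1)$ such that, for all $R\ge1$ and all probability
densities $w\prec G$ with $\cD(w)\le\sigma$,
\[
E(G)-E(w)\ge c\,\cD(w)
-C\Bigl(\Bigl|\int_{|y|<R}yw\dd y\Bigr|^2+R^2\cD(w)^2+e^{-R}\Bigr),
\]
with $c,C>0$ independent of $R$ and $w$.
\end{proposition}

\begin{proof}
We write $\cD=\cD(w)$ and $E(G)-E(w)=-\int\psi f-E(f)$. We bound the linear term
from below by a convex functional, and then show that $E(f)$ takes away only
part of it.

\emph{The linear term.} On $[0,s_1]$, where $s_1=1/(4\pi)$, define
\[
\Phi(v)=\psi(0)v-\int_0^{s_1}\min\{v,s\}\,\Phi''(s)\dd s,
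\qquad\text{with}\quad\Phi''(s)=\int_0^1(4\pi s)^{-\theta}\dd\theta.
\]
Then $\Phi''(G)=\cA$, and hence $\Phi'(G)=\psi$. The function $\Phi''$ is
decreasing and at least $1$, while $s\Phi''(s)$ is increasing. The relation
$w\prec G$ gives $\int\min\{w,s\}\ge\int\min\{G,s\}$, so
$\int\Phi(w)\le\int\Phi(G)$; the last integral is finite. Consequently
\begin{equation}\label{eq:Bregman}
-\int\psi f\dd y\ge\mathcal B:=\int\mathfrak b\dd y,
\qquad\mathfrak b=\Phi(w)-\Phi(G)-\Phi'(G)f\ge\tfrac12f^2.
\end{equation}

We claim that $\mathfrak b\gtrsim\min\{e^{\alpha|y|}f^2,\lambda|f|\}$, so that
$\mathcal B\gtrsim\cD$. Only large $|y|$ need be considered. Then
$G\le s_0:=e^{-|y|}\le s_1/2$. If $w\le2s_0$, we have
$\mathfrak b\ge\frac12\Phi''(2s_0)f^2\gtrsim e^{|y|/2}f^2$. If $w>2s_0$, write
$s_0=G(y')$, where $|y'|\le2|y|^{1/2}$. Then
\[
\mathfrak b=\int_G^w\bigl(\Phi'(s)-\psi(y)\bigr)\dd s
\ge(w-s_0)\bigl(\psi(y')-\psi(y)\bigr)\gtrsim\lambda w\ge\lambda|f|.
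\]
This proves the claim.

\emph{The quadratic term.} With $\kappa$ from Lemma~\ref{lem:GS}, let
$S=\{|f|>\kappa G\}$, $h=f\ind_S$ and $g=f-h$. Outside $S$, we have
$\Phi''\ge\cA/(1+\kappa)$ between $G$ and $w$. Thus
$\int\cA g^2\le2(1+\kappa)\mathcal B$.

In the rest of the proof, $o(1)$ tends to zero with $\sigma$, uniformly in $w$
and $R$. Since $\int_SG^2\le\sigma/\kappa^2$, we have
$\|(1+|y|)e^{-\alpha|y|/2}\ind_S\|_2=o(1)$. By \eqref{eq:dual} and
$\|h\|_{4/3}^2\le\|h\|_1\|h\|_2$,
\[
\|h\|_*\le o(1)\cD^{1/2},\qquad
\int_{|y|<R}|yh|\dd y\le o(1)\cD^{1/2}+CR\cD.
\]
Together with \eqref{eq:star}, this gives $E(f)\le E(g)+o(1)\cD$. Since
$\int f=0$ and $|g|\le G$, it also gives
\[
\Bigl|\int g\Bigr|+\Bigl|\int yg\Bigr|
\le\Bigl|\int_{|y|<R}yw\Bigr|+o(1)\cD^{1/2}+CR\cD+Ce^{-R}.
\]
Lemma~\ref{lem:GS} now yields
\[
E(f)\le(1-\kappa^2)\mathcal B+o(1)\cD
+C\Bigl(\Bigl|\int_{|y|<R}yw\Bigr|^2+R^2\cD^2+e^{-R}\Bigr).
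\]
We subtract this from \eqref{eq:Bregman}, use $\mathcal B\gtrsim\cD$, and take
$\sigma$ small.
\end{proof}

\section{Proof of the approximation theorem}\label{sec:approx}

We use the parameters
\[
\eps=\sqrt{\nu t},\qquad d=c_0\sqrt{1-t},\qquad R=\frac d\eps,\qquad
\delta=R^{-2},\qquad\ell=\log R,\qquad\vartheta=\frac1{t(1-t)}.
\]
They satisfy $\dot\delta=\vartheta\delta$, $\dot\ell=-\vartheta/2$ and
$t^{-1}+d^{-2}\lesssim\vartheta$. Hence, while $\ell>0$,
\begin{equation}\label{eq:time}
\int_0^t\frac{\delta^2}{\ell^j}\,\vartheta\dd t'
\le\frac{\delta(t)^2}{2\ell(t)^j},\qquad j\ge0.
\end{equation}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,2]$ and to
$0$ on $[3,\infty)$. We define the centers through the full vorticity:
\begin{equation}\label{eq:X}
X_i=z_i+\frac1{\Gamma_i}\int\zeta_i\,\omega\dd x,\qquad
\zeta_i(t,x)=\chi\Bigl(\frac{|x-z_i|}d\Bigr)(x-z_i).
\end{equation}
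By uniqueness, $\omega$ inherits any rotational symmetry of the data, so
$X(t)\in\VV$. The profiles, the discs around the cores, and the escaped mass are
\[
w_i(t,y)=\eps^2\rho_i(t,X_i+\eps y),\qquad B_i=B(X_i,d),\qquad
m=\sum_i\int_{B_i^c}\rho_i\dd x.
\]
We set $f_i=w_i-G$. By Lemma~\ref{lem:comparison}, $w_i\prec G$.

Let $A\ge1$ satisfy $Ae^{-4A}\le\sigma$. In the next three lemmas we assume
that $\nu\le1$ and that, on an interval $(0,T]$ with $T<1$,
\begin{equation}\label{eq:boot}
\sum_i\cD(w_i)\le A\delta^2,\qquad|X-z|\le d,\qquad\ell\ge A.
\end{equation}
\emph{The constants in these lemmas do not depend on $A$ or $T$.} Note that
$\cD(w_i)\le\sigma$. Since $A\le\log R$, any power of $A$ is bounded by a
constant times any positive power of $R$. By \eqref{eq:typeI},
$|X_i-X_j|\ge8d$ for $i\ne j$. Moreover $\zeta_i=x-z_i$ on $B_i$, and
$\zeta_i=0$ on $B_j$ for $j\ne i$.

\subsection{The cores and their motion}

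\begin{lemma}\label{lem:core}
Under \eqref{eq:boot}, we have
\begin{equation}\label{eq:crude}
\int_{|y|>R^{3/4}}\lambda w_i\dd y\lesssim A\delta^2,\qquad
m\lesssim\delta^2,\qquad
\Bigl|\int_{B_i}(x-X_i)\rho_i\dd x\Bigr|\lesssim d\delta^2.
\end{equation}
For $\varphi\in C^2(\ol{B_i})$,
\begin{equation}\label{eq:test}
\Bigl|\int_{B_i}\varphi\,\bigl(\rho_i-G_t^\nu(\cdot-X_i)\bigr)\dd x\Bigr|
\lesssim\sqrt A\,\delta^2\sum_{l=0}^2d^l\|\nabla^l\varphi\|_{L^\infty(B_i)}.
\end{equation}
If $k(x,x')$ is bounded on $B(X_i,2d)\times B(X_j,2d)$ and harmonic in each
variable, then
\begin{equation}\label{eq:harmonic}
\Bigl|\iint_{B_i\times B_j}k\,\rho_i(x)\rho_j(x')\dd x\dd x'-k(X_i,X_j)\Bigr|
\lesssim\sqrt A\,\delta^2\sup|k|.
\end{equation}
Finally,
\begin{equation}\label{eq:Xdot}
|\dot X-V(X)|\lesssim\sqrt A\,\delta^2/d.
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:crude} follows from \eqref{eq:dual} with
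$\phi=\lambda\ind_{\{|y|>R^{3/4}\}}$ and the decay of $G$. It implies
$m\lesssim A\delta^2/\ell\le\delta^2$. Since $|\zeta_i|\le3d$, the definition
\eqref{eq:X} gives $X_i-z_i=\int_{B_i}(x-z_i)\rho_i+O(dm)$, and the third bound
follows.

Another application of \eqref{eq:dual} gives
\[
\int_{|y|<R}|y|^2|f_i|\dd y\lesssim\sqrt A\,\delta+A\delta^2\frac{R^2}\ell
\lesssim\sqrt A\,\delta.
\]
To obtain \eqref{eq:test}, expand $\varphi$ to first order at $X_i$. The constant
and linear terms are controlled by \eqref{eq:crude}, and the remainder by the
last display, because $\eps^2=d^2\delta$.

If $\varphi$ is harmonic on $B(X_i,2d)$, the sum in \eqref{eq:test} is
$O(\sup|\varphi|)$. The mean value property also gives
$\int_{B_i}\varphi\,G_t^\nu(\cdot-X_i)=(1-e^{-R^2/4})\varphi(X_i)$. Using these
facts in each variable proves \eqref{eq:harmonic}.

For \eqref{eq:Xdot}, differentiate \eqref{eq:X} and use \eqref{eq:sym}:
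\[
\Gamma_i(\dot X_i-\dot z_i)=\int(\partial_t\zeta_i+\nu\Delta\zeta_i)\,\omega
+\frac12\iint\bigl(D\zeta_i(x)-D\zeta_i(x')\bigr)K(x-x')\,\omega(x)\omega(x').
\]
Both kernels are $O(1/d)$. We may therefore replace $\omega$ by
$\sum_j\Gamma_j\rho_j\ind_{B_j}$, with an error $O(m/d)$. On $B_i$ we have
$\partial_t\zeta_i=-\dot z_i$ and $D\zeta_i=I$, and on the other discs all
derivatives of $\zeta_i$ vanish. Thus
\[
\dot X_i=\sum_{j\ne i}\Gamma_j\iint_{B_i\times B_j}K(x-x')\rho_i(x)\rho_j(x')
\dd x\dd x'+O(m/d),
\]
and \eqref{eq:harmonic} completes the proof.
\end{proof}

\subsection{The tails}

The first bound in \eqref{eq:crude} is linear in $A$, so it cannot be used to
improve \eqref{eq:boot}. The equation for $\rho_i$ gives an extra factor
$1/\ell$.

\begin{lemma}\label{lem:tail}
Under \eqref{eq:boot}, we have
\begin{equation}\label{eq:tail}
\int_{|y|>R}\lambda w_i\dd y\lesssim\frac{A\delta^2}\ell\le\delta^2,
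\qquad m\lesssim\frac{A\delta^2}{\ell^2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth nondecreasing function $\Theta$ with $\Theta(s)=0$ for
$s\le3/4$, $\Theta(s)=1$ for $1\le s\le2$, and $\Theta(s)=s$ for $s\ge3$. Put
\[
r=|x-X_i|=\eps|y|,\qquad s=\frac{\log|y|}\ell,\qquad\phi(t,x)=\Theta(s).
\]
For $|y|\ge R$ we have $\phi\ge1$ and $\lambda(y)\lesssim\ell\phi$. It is
therefore enough to prove $\int\phi\rho_i\lesssim A\delta^2/\ell^2$.

The derivatives of $\phi$ are supported in the two zones $dR^{-1/4}\le r\le d$
and $r\ge dR$. We claim that in both zones
\begin{equation}\label{eq:radial}
|(u-\dot X_i)\cdot(x-X_i)|\lesssim r^2/d^2.
\end{equation}
By \eqref{eq:Lp},
$\|u\|_\infty\lesssim\|\omega\|_1^{1/2}\|\omega\|_\infty^{1/2}\lesssim1/\eps$,
and by \eqref{eq:Xdot}, $|\dot X_i|\lesssim1/d\le1/\eps$. This settles the outer
zone, where $1/\eps\le r/d^2$.

In the inner zone, write $u=\sum_j\Gamma_j(K*G_t^\nu)(x-X_j)+\tilde u$. Since
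$K\in L^{3/2}+L^\infty$ and $\|f_j\|_3^3\le\|f_j\|_2^2\le A\delta^2$,
\[
\|\tilde u\|_\infty\lesssim\frac1\eps\sum_j\bigl(\|f_j\|_1+\|f_j\|_3\bigr)
\lesssim\frac{(A\delta^2)^{1/3}}\eps=\frac{A^{1/3}R^{-1/3}}d
\lesssim\frac{R^{-1/4}}d\le\frac r{d^2}.
\]
Now $(K*G_t^\nu)(x)=(1-e^{-|x|^2/(4\eps^2)})K(x)$. The term $j=i$ is thus
orthogonal to $x-X_i$, and the other terms sum to
$V_i(X)+O(r/d^2+\delta^2/d)$. In view of \eqref{eq:Xdot} and
$\sqrt A\,\delta^2\lesssim R^{-1/4}$, this proves \eqref{eq:radial}.

In the two zones, we deduce that
\[
(\partial_t+u\cdot\nabla)s
=\frac1\ell\Bigl(\frac{(u-\dot X_i)\cdot(x-X_i)}{r^2}-\frac1{2t}
+\frac{s\vartheta}2\Bigr)=O\Bigl(\frac{s\vartheta}\ell\Bigr).
\]
Also $\nu\Delta\phi=\nu\Theta''(s)/(\ell r)^2=O(\vartheta/\ell^2)$ there, since
$r\ge\eps$. As $s\le\lambda(y)/\ell$, the bound \eqref{eq:crude} gives
\[
\frac{\dd}{\dd t}\int\phi\rho_i\dd x
\lesssim\frac\vartheta{\ell^2}\int_{|y|>R^{3/4}}\lambda w_i\dd y
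\lesssim\frac{A\delta^2}{\ell^2}\,\vartheta.
\]
By \eqref{eq:crude} again, $\int\phi\rho_i\to0$ as $t\to0$. We conclude by
\eqref{eq:time}.
\end{proof}

\subsection{The energy estimate}

\begin{lemma}\label{lem:closing}
Under \eqref{eq:boot}, we have $\sum_i\cD(w_i)\le C_1\sqrt A\,\delta^2$, with
$C_1$ independent of $A$.
\end{lemma}

\begin{proof}
Let $\Def=\sum_i\Gamma_i^2(E(G)-E(w_i))$. By \eqref{eq:crude},
$|\int_{|y|<R}yw_i|^2\lesssim R^2\delta^4=\delta^3$. Moreover
$R^2\cD(w_i)^2\le A^2\delta^3\lesssim\delta^2$. By
Proposition~\ref{prop:coercive}, it is thus enough to prove
$\Def\le C\sqrt A\,\delta^2$.

We first compare the interaction energy
\[
U=\sum_{i<j}\Gamma_i\Gamma_j\iint\cG(x-x')\rho_i(x)\rho_j(x')\dd x\dd x'
\]
with $\sH(X)$. For $i\ne j$, let $k(x,x')=\cG(x-x')-\cG(X_i-X_j)$. By
\eqref{eq:harmonic}, the integral of $k\rho_i\rho_j$ over $B_i\times B_j$ is
$O(\sqrt A\,\delta^2)$. For all $x=X_i+\eps y$ and $x'=X_j+\eps y'$, the
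triangle inequality and $\eps\le d\le|X_i-X_j|$ give
\[
|k(x,x')|\lesssim\log_+\frac d{|x-x'|}+\lambda(y)+\lambda(y').
\]
Integrate this against $\rho_j(x')$. The first term contributes at most
$\ell+C$, as one sees by splitting at $|x-x'|=\eps$ and using \eqref{eq:Lp}. The
last contributes $O(1)$, by \eqref{eq:star}. Hence
$\int|k|\rho_j\dd x'\lesssim\lambda(y)$ when $x\notin B_i$. By
Lemma~\ref{lem:tail}, the region $x\notin B_i$ contributes $O(\delta^2)$, and so
does the region $x'\notin B_j$. We have shown that
\begin{equation}\label{eq:U}
|U-\sH(X)|\lesssim\sqrt A\,\delta^2.
\end{equation}

By scaling, $E(\rho_i)=E(w_i)-(4\pi)^{-1}\log\eps$. Therefore
\[
\Def-U=\sum_i\Gamma_i^2\Bigl(E(G)-\frac{\log\eps}{4\pi}\Bigr)-E(\omega).
\]
Differentiating and using \eqref{eq:energy}, we obtain
\[
\frac{\dd}{\dd t}(\Def-U)
=\sum_i\Gamma_i^2\Bigl(\nu\|\rho_i\|_2^2-\frac1{8\pi t}\Bigr)
+2\nu\sum_{i<j}\Gamma_i\Gamma_j\int\rho_i\rho_j\dd x.
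\]
The first sum is nonpositive by \eqref{eq:Lp}. The discs $B_i$ are disjoint, so
\eqref{eq:Lp} bounds the second by $Cm/t\lesssim\delta^2\vartheta$. Furthermore,
$\nabla\sH\cdot V=0$ and $|\nabla\sH(X)|\lesssim1/d$, so \eqref{eq:Xdot} gives
$|\frac{\dd}{\dd t}\sH(X)|\lesssim\sqrt A\,\delta^2\vartheta$. Altogether,
\[
\frac{\dd}{\dd t}\bigl(\Def-U+\sH(X)\bigr)\le C\sqrt A\,\delta^2\vartheta.
\]
The quantity in parentheses tends to zero as $t\to0$, by \eqref{eq:star} and
\eqref{eq:U}. The required bound follows from \eqref{eq:time} and \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For $t\le1/2$ and small $\nu$, inserting \eqref{eq:Gallay} into \eqref{eq:X}
gives $|X-z|\lesssim\eps\delta$. Indeed, $\zeta_i$ has zero integral against
$G^\nu_t(\cdot-z_i)$, and the other vortices have exponentially small mass on
its support. A shift of size $O(\delta)$ in $y$ preserves \eqref{eq:Gallay}.
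Hence $\sum_i\cD(w_i)\le C_0\delta^2$ on $(0,1/2]$.

Fix $A\ge\max\{1,2C_0,4C_1^2\}$ with $Ae^{-4A}\le\sigma$; from now on constants
may depend on $A$. Take $M\ge\max\{1,c_0^{-2}e^{2A}\}$, so that $\ell\ge A$ for
$t\le T_\nu:=1-M\nu^\gamma$. We will increase $M$ once more, and then choose
$\nu_0$ so that $T_\nu>1/2$ and the preceding estimates give \eqref{eq:boot} on
$(0,1/2]$. Let $T\in[1/2,T_\nu]$ be maximal such that \eqref{eq:boot} holds on
$(0,T]$. By Lemma~\ref{lem:closing}, its first inequality holds there with
$A/2$ in place of $A$.

To improve the second, set $Y=X-z$ and $h=|Y|/d$. By \eqref{eq:Xdot} and
Taylor's formula,
\[
\dot Y=DV(z)Y+O\bigl((h^2+\delta^2)/d\bigr),\qquad Y(0)=0,
\]
and every term belongs to $\VV$. Duhamel's formula and \eqref{eq:Lambda} give
\begin{equation}\label{eq:Duhamel}
h\lesssim\mathcal I(h^2+\delta^2),\qquad
\mathcal Ig(t)=\int_0^t\Bigl(\frac{1-t'}{1-t}\Bigr)^\Lambda g(t')
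\frac{\dd t'}{1-t'}.
\end{equation}
Let $p=\max\{2,\Lambda\}=2/\gamma$ and $\eta=(\nu t)^2(1-t)^{-p}$. Since
$\Lambda\ne2$ and $2p>\Lambda$, direct integration gives
$\mathcal I(\delta^2)\lesssim\eta$ and $\mathcal I(\eta^2)\lesssim\eta^2$. For
$t\le T_\nu$,
\[
\eta=t^2\Bigl(\frac{\nu^\gamma}{1-t}\Bigr)^p
\le\Bigl(\frac{\nu^\gamma t}{1-t}\Bigr)^2\le M^{-2}.
\]
On $(0,1/2]$ we know that $h\lesssim\delta$, so \eqref{eq:Duhamel} gives
$h\lesssim\eta$ there. The function $h_*(t)=\sup_{(0,t]}h/\eta$ is continuous on
$[1/2,T]$ and satisfies
\[
h_*(1/2)\le C,\qquad h_*\le C+CM^{-2}h_*^2,
\]
with $C$ independent of $M$. For large $M$, it follows that $h\le2C\eta\le1/2$
on $(0,T]$. The first two inequalities in \eqref{eq:boot} are thus strict at
$T$, and continuity forces $T=T_\nu$.

The bounds \eqref{eq:L1} follow from \eqref{eq:star} and $h\lesssim\eta$. To
obtain \eqref{eq:weak}, use \eqref{eq:test} on $B_i$ and $m\lesssim\delta^2$
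outside it. Moving each Gaussian from $X_i$ to $z_i$ costs
$O(\eta d\|\nabla\varphi\|_\infty)$, and
$d\|\nabla\varphi\|_\infty\lesssim\|\varphi\|_\infty+d^2\|\nabla^2\varphi\|_\infty$.
When $\gamma=1$, the same move costs $O(|X-z|/\eps)=O(\delta^{3/2})$ in $L^1$,
which proves the last assertion.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

We first follow a subcritical self-similar collapse through the last interval
$[1-M\nu,1]$, where Theorem~\ref{thm:approx} no longer applies. The argument is
an iteration over annuli, in the spirit of~\cite{Ma98}.

\begin{lemma}\label{lem:fourth}
For a subcritical self-similar collapse, there is $L_0>0$ such that, for small
$\nu$ and $0<t\le1$,
\[
\int_{|x|>L_0\sqrt{1-t+\nu}}|x|^4\bigl(|\omega^\nu|+|Q^\nu|\bigr)\dd x
\lesssim\nu^2.
\]
\end{lemma}

\begin{proof}
For large $L_0$, we have $|x|\le2|x-z_i(t)|$ on the domain of integration. This
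gives the bound for $Q$ and, by \eqref{eq:Gallay}, the bound for $\omega$ when
$t\le1/2$. For $t\ge1/2$, put $\rho=\sum_i\rho_i$ and, for integers $j\ge0$,
\[
\tau_j=16^jM\nu,\qquad\tau_j'=\min\{\tau_j,\tfrac12\},\qquad
r_j=L\sqrt{\tau_j},\qquad g_j=\frac{256^{-j}}{(1+j)^2}.
\]
Let $m_j(t)=\int_{|x|>r_j}\rho(t)\dd x$. There is $C_2\ge n$ such that, for all
large $L$,
\begin{equation}\label{eq:entry}
m_j(t)\le C_2g_j\qquad\text{if }\tau_j'\le1-t\le\tau_{j+1}'.
\end{equation}
Indeed, if $\tau_j\le1/2$, then at these times the discs $B_i$ lie in
$B(0,r_j)$, while $\delta\le16^{-j}$ and $\ell\ge1+j$. So \eqref{eq:entry}
follows from \eqref{eq:tail}. If $\tau_j>1/2$, then $t=1/2$, and
\eqref{eq:Gallay} gives $m_j\lesssim(\nu/r_j^2)^3\lesssim g_j$.

We prove by induction that, for $L$ large enough,
\begin{equation}\label{eq:induction}
m_j(t)\le2^{11}C_2g_j\qquad\text{if }0\le1-t\le\tau_{j+1}'.
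\end{equation}
The case $j=0$ holds because $m_0\le n$. Assume \eqref{eq:induction} for some
$j$, and let $1-t\le\tau_{j+1}'$. We split the Biot--Savart integral at radius
$r_j$ and use $\|\rho\|_\infty\lesssim1/\nu$. For $|x|\ge2r_j$, this gives
\[
|u(t,x)|\lesssim r_j^{-1}+(m_j/\nu)^{1/2}\lesssim\tau_j^{-1/2},
\]
with constants independent of $j$ and $L$. The cutoff $\phi=1-\chi(|x|/r_j)$
therefore satisfies
\[
\frac{\dd}{\dd t}\int\phi\rho\dd x
\lesssim\Bigl(\frac1{r_j\sqrt{\tau_j}}+\frac\nu{r_j^2}\Bigr)m_j
\lesssim\frac{g_j}{L\tau_j}.
\]
Integrate from time $1-\tau_{j+1}'$, where \eqref{eq:entry} applies. Since
$r_{j+1}=4r_j$ and $g_j\le2^{10}g_{j+1}$, we find
\[
m_{j+1}(t)\le(C_2+C/L)g_j\le2C_2g_j\le2^{11}C_2g_{j+1}
\]
for $L\ge C/C_2$. The remaining times $\tau_{j+1}'\le1-t\le\tau_{j+2}'$ are
covered by \eqref{eq:entry}. This proves \eqref{eq:induction}.

Given $t\in[1/2,1]$, let $j_0$ be the least $j\ge0$ with $1-t\le\tau_{j+1}$. Then
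$r_{j_0}\le L\sqrt M\sqrt{1-t+\nu}$, and
\[
\int_{|x|>r_{j_0}}|x|^4\rho\dd x\le\sum_{j\ge j_0}r_{j+1}^4m_j(t)
\lesssim\nu^2\sum_{j\ge0}(1+j)^{-2}\lesssim\nu^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:spectrum}
For a subcritical self-similar collapse and small $\nu$,
\[
\bigl|F^\nu(t,k)-e^{-2\nu tk^2}F^0(t,k)\bigr|\lesssim\nu^2k^4,
\qquad0\le t\le1,\quad k>0.
\]
\end{proposition}

\begin{proof}
The difference vanishes at $t=0$. For $t>0$, it equals
\[
\iint J_0(k|x-x'|)\bigl(\omega(x)\omega(x')-Q(x)Q(x')\bigr)\dd x\dd x'.
\]
By \eqref{eq:sym} and the conservation laws of \eqref{eq:PV}, the integrals of
$1$, $x$ and $|x|^2$ against either $\omega$ or $Q$ are $\Gtot$,
$\sum_i\Gamma_iz_i^0$ and $\sum_i\Gamma_i|z_i^0|^2+4\nu t\Gtot$. We may
therefore replace $J_0(k|x|)$ by $j_k(x)=J_0(k|x|)-1+k^2|x|^2/4$. The
difference becomes
\[
\int\varphi\,(\omega-Q)\dd x,\qquad\varphi=j_k*(\omega+Q).
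\]
Taylor's formula for the cosine gives $|\nabla^lj_k(x)|\lesssim k^4|x|^{4-l}$
for $l\le2$. Let $\varrho=\sqrt{1-t+\nu}$. By Lemma~\ref{lem:fourth},
$\int|x|^4(|\omega|+|Q|)\lesssim\varrho^4$, and hence
\[
|\nabla^l\varphi(x)|\lesssim k^4(\varrho+|x|)^{4-l},\qquad l=0,1,2.
\]
If $1-t\le M\nu$, the difference is $O(k^4\varrho^4)=O(\nu^2k^4)$.

Otherwise $\varrho^2\le2(1-t)$. The function
$\varphi_1=\chi(|x|/(L_0\varrho))\varphi$ then satisfies
$\|\varphi_1\|_\infty+(1-t)\|\nabla^2\varphi_1\|_\infty\lesssim k^4(1-t)^2$. By
\eqref{eq:weak}, it contributes $O(\nu^2k^4)$. By Lemma~\ref{lem:fourth}, so
does $\varphi-\varphi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Three-vortex collapses are subcritical by Proposition~\ref{prop:subcritical}. In
view of \eqref{eq:Psibounds} and \eqref{eq:high}, only \eqref{eq:profile} needs
proof. By Proposition~\ref{prop:spectrum}, we may replace $F^\nu$ in
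\eqref{eq:low} by $e^{-2\nu tk^2}(\Gtot^2+P(k\sqrt{1-t}))$, with an error
$O(\nu^2N^4)$. The term containing $\Gtot^2$ contributes exactly zero. Thus
\[
\cT_N^\nu(a,b)=I(b)-I(a)+I_{\rm diss}+O(\nu^2N^4),
\]
where
\begin{align*}
I(t)&=\frac1{4\pi}\int_0^Ne^{-2\nu tk^2}P(k\sqrt{1-t})\frac{\dd k}k,\\
I_{\rm diss}&=\frac\nu{2\pi}\int_0^Nk\int_a^be^{-2\nu tk^2}P(k\sqrt{1-t})
\dd t\dd k.
\end{align*}

We have $I(1)=0=\cH-\Psi(0)$. For $t<1$, write $q=q_t$ and
$\phi(v)=1-e^{-2\nu tN^2v^2/q^2}$. Then
\[
I(t)=\cH-\Psi(q)+\int_0^q\phi(v)\Psi'(v)\dd v.
\]
On $[0,q]$, we have $|\phi|\le2\nu N^2$ and $|\phi'(v)|\le4\nu N^2v/q^2$. The
bound $|\Psi'(v)|\lesssim v^3$ shows that the last integral is
$O(\nu N^2q^4)$. After an integration by parts, the bound
$|\Psi(v)|\lesssim v^{-3/2}$ shows that it is $O(\nu N^2q^{-3/2})$. Hence
\[
I(t)=\cH-\Psi(q_t)+O\bigl(\nu N^2\varpi(q_t)\bigr).
\]

It remains to show that $|I_{\rm diss}|\lesssim\nu N^2\varpi(q_a)$. The bound
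$|P(v)|\lesssim v^4$ gives $|I_{\rm diss}|\lesssim\nu N^2q_a^4$. For the other
bound, an integration by parts gives
\[
\Bigl|\int_0^qvP(v)\dd v\Bigr|=4\pi\Bigl|\int_0^qv^2\Psi'(v)\dd v\Bigr|
\lesssim q^{1/2},\qquad q>0.
\]
In the time integral defining $I_{\rm diss}$, substitute $v=k\sqrt{1-t}$. The
exponential factor is monotone with values in $[0,1]$. By the second mean value
theorem, this integral is $O(k^{-2}(k\sqrt{1-a})^{1/2})$. Therefore
\[
|I_{\rm diss}|\lesssim\nu q_a^{1/2}=\nu N^2(1-a)q_a^{-3/2},
\]
and \eqref{eq:profile} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first and last assertions are contained in Lemma~\ref{lem:PVtransfer} and
Proposition~\ref{prop:subcritical}. Since $|\Pi_N^\nu|\lesssim N^2$, it is
enough to prove \eqref{eq:general} for $b=1$. Let
$\omega^0=\sum_i\Gamma_i\delta_{z_i}$. For $0<k=|\xi|\le N$, put
\[
\theta=(\nu^\gamma k^2)^{1/3}\le1,\qquad\tau=M\nu^\gamma/\theta,
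\qquad\text{so that}\quad k^2\tau=M\theta^2.
\]
If $1-t\ge\tau$, then \eqref{eq:weak} and
$\wh Q=e^{-\nu tk^2}\wh{\omega^0}$ give
\[
|\wh\omega(t,\xi)-\wh{\omega^0}(t,\xi)|
\lesssim(\nu^\gamma/\tau)^2(1+k^2\tau)+\nu k^2\lesssim\theta^2.
\]
Both Fourier transforms are Lipschitz in time with constant $O(k^2)$. For
$\omega$ this is \eqref{eq:Lip}, and for $\omega^0$ it follows from the same
symmetrization, applied to the sum over $i\ne j$. They also agree at $t=0$.
Starting from time $\max\{0,1-\tau\}$, we therefore extend the bound
$O(\theta^2)$ to all $t\in[0,1]$.

It follows that $|F^\nu-F^0|\lesssim(\nu^\gamma k^2)^{2/3}$ on $[0,1]$. By
\eqref{eq:low} and \eqref{eq:EN},
\[
\cT_N^\nu(a,1)=\cE_N(1)-\cE_N(a)+O\bigl((\nu^\gamma N^2)^{2/3}+\nu N^2\bigr).
\]
Since $\nu N^2\le(\nu^\gamma N^2)^{2/3}$, the estimate \eqref{eq:PVtransfer}
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:range} and~\ref{cor:direct}]
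The first case of Corollary~\ref{cor:range} follows from \eqref{eq:general} with
$\gamma=1$ and $b=1$. If $(1-a_\nu)N_\nu^2\to0$, the transfer tends to zero
because $|\Pi_N^\nu|\lesssim N^2$. If $\nu N_\nu^2\to\infty$, it tends to zero by
\eqref{eq:high}. Corollary~\ref{cor:direct} follows from
Lemma~\ref{lem:parallelogram}, Proposition~\ref{prop:subcritical} and
\eqref{eq:main}.
\end{proof}

\end{document}
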